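\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\BB}{{\mathcal B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[K\"ahler-Einstein metrics on varieties of lines]
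{K\"ahler-Einstein metrics and log canonical centers on varieties of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a general hypersurface of degree at least four, it is shown that the variety of lines is K-stable, and hence K\"ahler-Einstein, whenever it is Fano. The same is shown for cubics outside an explicit finite range of dimensions. The proof rests on the connectedness of invariant non-klt loci on the variety of lines of the Fermat hypersurface.
\end{abstract}

\maketitle

\section{Introduction}
Let $X\subset\PP^{N-1}$ be a complex hypersurface of degree $d$, and let $F(X)$ be the scheme of lines on $X$. It is the zero scheme of a section of a vector bundle of rank $d+1$ on the Grassmannian $G(2,N)$. We put
\begin{equation*}
n=2N-d-5,\qquad r=N-\tfrac12d(d+1),
\end{equation*}
and assume throughout that $r\geq1$. For general $X$, the scheme $F(X)$ is smooth and connected of dimension $n$ (see \cite[V.4]{Kol96}). Adjunction gives $-K_{F(X)}=rH$, where $H$ is the Pl\"ucker class, so $F(X)$ is a Fano manifold. This paper is concerned with the question whether it carries a K\"ahler-Einstein metric. By \cite{CDS,Tia15}, this is equivalent to K-polystability. For $d\leq2$ the manifold $F(X)$ is homogeneous, so we assume $d\geq3$.

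For the hypersurfaces themselves much is known. K\"ahler-Einstein metrics on Fermat hypersurfaces were obtained from their symmetries in \cite{Nad,Tia00,AGP} (see also \cite{Zhu}), general Fano complete intersections are treated in \cite{CDG}, and all smooth Fano quartics in \cite{LX26}. For the varieties of lines with $d\geq3$, we know of no earlier result.

We first recall the form of the valuative criterion that will be used. Let $F$ be a $\QQ$-Fano variety with $-K_F=rH$ and $H$ Cartier, and let $v=\ord_E$ for a prime divisor $E$ over $F$. We write $A(v)$ for the log discrepancy. A basis of $H^0(F,\ell H)$ is {\it compatible} with a filtration if every step of the filtration is spanned by a subset of the basis. Following \cite{BJ}, we set
\begin{equation*}
S(v)=\lim_{\ell\to\infty}\frac{1}{\ell\,h^0(F,\ell H)}\sum_s v(s),
\end{equation*}
where $s$ runs through a basis of $H^0(F,\ell H)$ compatible with $v$.

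\begin{definition}
Let $G$ be a finite group acting on $F$. We call $v=\ord_E$ {\it $G$-special} if there is a $G$-invariant effective $\QQ$-divisor $\Delta\sim_\QQ\lambda H$ with $\lambda<r$ such that $(F,\Delta)$ is log canonical and $E$ is its only log canonical place. In particular, $v$ is $G$-invariant.
\end{definition}

\begin{theorem}[\cite{LX14,Li,Fuj,Zhu,LXZ}]\label{valuative}
If $A(v)>rS(v)$ for every $G$-special $v$, then $F$ is K-polystable.
\end{theorem}

This combines the reduction to equivariant special test configurations (\cite{LX14}, \cite[Corollary 4.11]{Zhu}) with the description of the corresponding divisors in \cite[Theorem 2.30]{LXZ}; the boundary becomes invariant after averaging over $G$. Cheltsov and Ross \cite[\S\S1.1, 2.2]{CR} use the criterion in this form for moduli spaces of rank two bundles. Its advantage is that the center of $v$ is constrained by vanishing theorems. The idea of playing such constraints against a group action is due to Nadel \cite{Nad}. The constraint we need is the following.

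\begin{theorem}[{Koll\'ar-Shokurov connectedness, \cite[Theorem 17.4]{Kol92}}]\label{connected}
Let $\pi:\YY\to B$ be a proper morphism of normal varieties with connected fibers. Let $\Delta$ be an effective $\QQ$-divisor such that $-(K_\YY+\Delta)$ is $\QQ$-Cartier, $\pi$-nef and $\pi$-big. Then the non-klt locus of $(\YY,\Delta)$ meets every fiber of $\pi$ in a connected set.
\end{theorem}

Our result is

\begin{maintheorem}\label{main}
Let $N>\frac12d(d+1)$, and assume one of the following.
\begin{enumerate}
\item $d\geq4$,
\item $d=3$, and $N\leq17$ or $N\geq150$.
\end{enumerate}
Then the scheme of lines on the Fermat hypersurface of degree $d$ in $\PP^{N-1}$ is a K-stable $\QQ$-Fano variety. For a general hypersurface $X\subset\PP^{N-1}$ of degree $d$, the Fano manifold $F(X)$ is K-stable and admits a K\"ahler-Einstein metric.
\end{maintheorem}

A general line on the Fermat hypersurface meets the coordinate hyperplanes in $N$ points, which gives a rational map to the moduli space $M_{0,N}$. In Section \ref{centers}, we show that the center of a special valuation must dominate $M_{0,N}$. The problem then moves to the general fiber, which is a projective space up to a finite quotient. There it is solved by explicit degenerations.

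\begin{remark}
The question is thus settled for general hypersurfaces of every degree $d\geq4$. For cubics with $18\leq N\leq149$, our estimates are not sufficient and we make no claim (see Section \ref{comments}). Note also that Tian's $\alpha$-invariant criterion cannot apply when $r$ is large, since the sum of the $2d$-th powers of the Pl\"ucker coordinates defines an invariant divisor in $|2dH|$.
\end{remark}

\section{Basic properties of the lines on a Fermat hypersurface}\label{basic}
For vectors $v_i=(x_i,y_i)\in\CC^2$ and a finite index set $I$, put
\begin{equation*}
f^I_j=\sum_{i\in I}x_i^{d-j}y_i^j\qquad(0\leq j\leq d).
\end{equation*}
Let $Y_I\subset(\CC^2)^I$ be the scheme defined by these polynomials, that is, by the equation $\sum_{i\in I}v_i^d=0$ in $\Sym^d\CC^2$. Let $Y_I^*\subset Y_I$ be the open set where all $v_i$ are nonzero and span at least $d+1$ distinct lines. We will repeatedly use that the $d$-th powers of at most $d+1$ pairwise non-proportional vectors are linearly independent.

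The group $\mu_d^I$ acts freely on $Y_I^*$ by scaling the $v_i$. The quotient parametrizes lines $L_i\subset\CC^2$, at least $d+1$ of them distinct, together with nonzero elements of the $L_i^{\otimes d}$ whose sum is zero. It is therefore open in a vector bundle of rank $|I|-d-1$ over an open subset of $(\PP^1)^I$.

\begin{lemma}\label{cone}
If $|I|\geq d+2$, then $Y_I$ is a reduced complete intersection of dimension $2|I|-d-1$, and $Y_I^*$ is smooth and dense. If $|I|\geq d+3$, then $Y_I\setminus Y_I^*$ has codimension at least two, and $Y_I$ is normal and irreducible.
\end{lemma}
\begin{proof}
Let $\Sigma\subset Y_I$ be the set where the nonzero $v_i$ span at most $d$ lines. On $\Sigma$, the $d$-th powers of the vectors on each line sum to zero separately. Each line thus contributes one parameter and one equation, so $\dim\Sigma\leq|I|$. Outside $\Sigma$, the map $v\mapsto\sum v_i^d$ is a submersion. Hence $Y_I$ is a complete intersection, and $\Sigma$ has codimension at least $|I|-d-1$. Applying the same count to $I\setminus\{i\}$ shows that $\{v_i=0\}$ has codimension at least two. The assertions follow from Serre's criteria and the connectedness of the cone $Y_I$.
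\end{proof}

From now on, $F$ is the scheme of lines on the Fermat hypersurface, $Y=Y_{\{1,\ldots,N\}}$, and
\begin{equation*}
\mu=\mu_d^N,\qquad G=\mu\rtimes S_N.
\end{equation*}

\begin{facts}
We have $N\geq d+4$. The locus in $Y$ where the $v_i$ span $\CC^2$ is a $\GL_2$-torsor over $F$, and its complement has codimension at least two. By Lemma \ref{cone}, $F$ is a normal Gorenstein variety of dimension $n$ with $-K_F=rH$, and
\begin{equation*}
R:=\bigoplus_{\ell\geq0}H^0(F,\ell H)=\CC[Y]^{\SL_2}.
\end{equation*}
This ring is generated by the Pl\"ucker coordinates $p_{ij}=x_iy_j-x_jy_i$. The symbol $\deg$ will mean degree in the $x_i,y_i$, so that a section of $\ell H$ has degree $2\ell$. For later use, we note
\begin{equation}\label{numbers}
n+1=2r+d^2-4,\qquad 2N-d-1=2r+d^2-1.
\end{equation}

Let $F^0\subset F$ be the smooth open set where no $p_{ij}$ vanishes. The lines spanned by the $v_i$ define an $S_N$-equivariant morphism $F^0\to M_{0,N}$. We use the coordinates
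\begin{equation*}
z_i=y_i/x_i,\qquad c_i=x_i^d,
\end{equation*}
in which $p_{ij}=x_ix_j(z_j-z_i)$, and the equations become $\sum_ic_iz_i^j=0$. On $F^0$ we may fix three distinct values for $z_1,z_2,z_3$. The $x_i$ are then determined up to a common factor.
\end{facts}

\begin{facts}
For $I\subset\{1,\ldots,N\}$ with $|I|=d+1$, choose $i_0\notin I$ and put
\begin{equation*}
P_I=\prod_{i,j\in I,\ i<j}p_{ij},\qquad
\eta_I=\bigwedge_{i\notin I\cup\{i_0\}}d\log\frac{c_i}{c_{i_0}}\wedge dz_4\wedge\ldots\wedge dz_N.
\end{equation*}
If $s$ is a nonzero rational section of $qrH$, then the $q$-canonical form
\begin{equation}\label{form}
\omega_s=\frac1s\left(\frac{(x_1\cdots x_N)^2}{P_I}\,\eta_I\right)^{q}
\end{equation}
has divisor $-\dv(s)$ on $F$. Indeed, the canonical sheaf of $Y$ is generated by the residue of
\begin{equation*}
\bigwedge_i dx_i\wedge dy_i=\bigwedge_i x_i^2\,d\log x_i\wedge dz_i.
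\end{equation*}
The Jacobian of the equations with respect to $(\log x_i)_{i\in I}$ is $d^{d+1}\det(c_iz_i^j)=d^{d+1}P_I$. To descend to $F$, one contracts with the Lie algebra of $\GL_2$. When $z_1,z_2,z_3$ are fixed, this gives \eqref{form} up to a nonzero constant.
\end{facts}

\begin{proposition}\label{klt}
The variety $F$ is klt, and $\Aut(F)$ is finite.
\end{proposition}
\begin{proof}
For a cyclic ordering $\sigma$ of $\{1,\ldots,N\}$, let $P_\sigma=\prod_ip_{\sigma(i)\sigma(i+1)}$. Then $s=P_\sigma/P_I$ is a rational section of $rH$, and
\begin{equation*}
\omega_s=\frac{\eta_I}{\prod_i(z_{\sigma(i+1)}-z_{\sigma(i)})}.
\end{equation*}
The factor involving the $z_i$ is the Parke-Taylor form on $M_{0,N}$. Up to a constant, it does not depend on which three points are fixed. Putting $z_{\sigma(N)}=\infty$, one sees that it is the wedge product of the logarithmic differentials of ratios of the differences $z_{\sigma(i+1)}-z_{\sigma(i)}$. Hence $\omega_s$ has at most simple poles on every smooth model of $F$. This means that
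\begin{equation*}
A(w)\geq w(P_\sigma)-w(P_I)
\end{equation*}
for every divisorial valuation $w$. Averaging over all $\sigma$ and $I$ gives
\begin{equation*}
A(w)\geq r\binom N2^{-1}\sum_{i<j}w(p_{ij}).
\end{equation*}
If the right-hand side is zero, then the center of $w$ meets the smooth set $F^0$. So $A(w)>0$ in all cases.

The connected group $\Aut^0(F)$ preserves $H$, so it acts linearly on the Pl\"ucker space. As $d\geq3$, the ideal of $Y$ contains no nonzero $\SL_2$-invariant of degree at most four. The quadrics containing $F$ therefore cut out $G(2,N)$, and $\Aut^0(F)\subset\PGL_N$. This subgroup preserves the union of the lines, which is the Fermat hypersurface. It is trivial by \cite{MM}.
\end{proof}

\section{Invariant log canonical centers}\label{centers}
Let $v$ be a $G$-special valuation over $F$, with boundary $\Delta\sim_\QQ\lambda H$ and center $Z$. Up to scalars, $G$ permutes the $p_{ij}$ transitively. Since they have no common zero, $Z$ meets $F^0$.

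\begin{proposition}\label{dominant}
The map $Z\cap F^0\to M_{0,N}$ is dominant.
\end{proposition}

The proof occupies the next two subsections.

\subsection{A model of the quotient}
Fix $z_1,z_2,z_3$, and regard $M_{0,N}$ as an open subset of $B=(\PP^1)^{N-3}$. Let $L_1,\ldots,L_N\subset\CC^2\otimes\OO_B$ be the tautological line bundles. In the bundle of lines of $\bigoplus_iL_i^{\otimes d}$, let $\YY$ be the subscheme on which the sum map to $\Sym^d\CC^2$ vanishes.

Over the points of $B$ where at least $d+1$ of the $L_i$ are distinct, $\YY$ is a $\PP^{N-d-2}$-bundle of dimension $n$. Over the points with exactly $s\leq d$ distinct lines, it has dimension $(s-3)+(N-s-1)=N-4\leq n-3$. Hence $\YY$ is a normal irreducible local complete intersection. The open subset where the $L_i$ are distinct and all $c_i\neq0$ is $F^0/\mu$, and $F^0\to F^0/\mu$ is \'etale.

The tautological class $\xi=\OO_\YY(1)$ is pulled back under a morphism to $\PP((\Sym^d\CC^2)^N)$ that is injective on $F^0/\mu$. So $\xi$ is nef and big. A $\mu$-invariant element $s\in R$ defines a section of $\frac{\deg s}{d}\xi$. Writing a $\mu$-invariant effective $\QQ$-divisor $D\sim_\QQ\ell H$ as a rational multiple of such a $\dv(s)$, we obtain an effective $\QQ$-Cartier divisor $D_\YY\sim_\QQ\frac{2\ell}d\xi$. Finally, let
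\begin{equation*}
\Gamma=\Big(1-\frac2d\Big)\sum_{i=1}^N\{c_i=0\}.
\end{equation*}

\begin{lemma}\label{model}
The divisor $-(K_\YY+\Gamma+\Delta_\YY)$ is nef and big. The non-klt locus of $(\YY,\Gamma+\Delta_\YY)$ is the closure of the image of $Z\cap F^0$.
\end{lemma}
\begin{proof}
The form $c_1\cdots c_N\,\eta_I/P_I$ is the residue of the standard form on $\CC^{N-3}\times\PP^{N-1}$ along the equations $\sum c_iz_i^j=0$. It has neither zeros nor poles on the part of $\YY$ where the $z_i$ are finite. Let $D=\frac1q\dv(s)\sim_\QQ rH$, with $s$ invariant under $\mu$ and $q$ divisible by $d$. Since $x_i^2=c_i^{2/d}$, formula \eqref{form} shows that $\omega_s$ descends to $\YY$ and has divisor $-q(\Gamma+D_\YY)$ on that part. The coordinate on $\PP^1$ was arbitrary, so this holds on all of $\YY$.

It follows, first, that $K_\YY+\Gamma\sim_\QQ-\frac{2r}d\xi$. As $\lambda<r$, this gives the first assertion. Second, the log discrepancy of a divisorial valuation $w$ with respect to $(F,D)$ equals that of its restriction $\bar w$ to $\CC(\YY)$ with respect to $(\YY,\Gamma+D_\YY)$, since both are computed from $\omega_s$.

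Given $w$, choose $p_{ij}$ with $w(p_{ij})=0$, and take $D=\Delta+(r-\lambda)\dv(p_{ij})$. Then
\begin{equation*}
A_{\YY,\Gamma+\Delta_\YY}(\bar w)\geq A_{\YY,\Gamma+D_\YY}(\bar w)=A_{F,D}(w)=A_{F,\Delta}(w).
\end{equation*}
The right-hand side is positive unless $w$ is a multiple of $v$. For $w=v$, all terms vanish, because $Z$ meets $F^0$.
\end{proof}

\subsection{Proof of Proposition \ref{dominant}}
Let $W\subset B$ be the closure of the image of $Z\cap F^0$, and let $b=\dim W$. Choose $b$ of the coordinates $z_4,\ldots,z_N$ that are algebraically independent on $W$. Apply Theorem \ref{connected} and Lemma \ref{model} to the resulting morphism $\YY\to(\PP^1)^b$. We find that the generically finite map $W\to(\PP^1)^b$ has connected fibers. Its general fiber is therefore one point.

Suppose that $W$ has codimension at least two, and let $z_i,z_j$ be two coordinates on $B$ that were not chosen. The transposition $(ij)$ preserves $W$ and each fiber of $W\to(\PP^1)^b$. Hence $z_i=z_j$ on $W$. This is impossible, as $W$ meets $M_{0,N}$.

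Suppose that $W$ is a divisor. The closure of $\PGL_2\cdot W$ is then an irreducible hypersurface in $(\PP^1)^N$ that has degree one in one of the variables. It is $S_N$-invariant, so it has degree one in each variable. Its equation is a nonzero $\SL_2$-invariant element of $(\CC^2)^{\otimes N}$ that is symmetric or alternating. But $\Sym^N\CC^2$ has no invariants, and $\bigwedge^N\CC^2=0$. Thus $W=B$. \qed

\section{Degenerations of the general fiber}\label{degenerations}
We shall use two kinds of systems of $d+1$ equations on $(\CC^2)^N$:
\begin{enumerate}
\item[(a)] $f^I_0,\ldots,f^I_d$, where $I\subset\{1,\ldots,N\}$ and $|I|\geq d+2$;
\item[(b)] $f^{I_0}_0,\ldots,f^{I_d}_d$, where $I_0,\ldots,I_d$ are disjoint sets of two indices each.
\end{enumerate}
Each is a regular sequence, and it defines a reduced scheme all of whose components dominate the space of $z=(z_1,\ldots,z_N)$. For (a) this is Lemma \ref{cone}. For (b) it is immediate, since the equations are binomials in disjoint sets of variables.

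For general $z\in\CC^N$, such a system consists of $d+1$ independent linear equations in the $c_i$, and defines a subspace $\Lambda_z\cong\PP^{N-d-2}$. Let $s$ be a nonzero homogeneous $\mu$-eigenvector in the quotient ring. Then $s^d$ is a polynomial in the $c_i$ and $z_i$, and it cuts out a divisor $D_z(s)$ of degree $\deg s$ on $\Lambda_z$.

\subsection{Initial forms}
Assign integer weights to the $x_i,y_i$. The {\it initial form} of a polynomial is its part of lowest weight. Suppose that the initial forms of one of our systems make up another one, with subspaces $\Lambda_z'$. Since they are a regular sequence, the second quotient ring is the associated graded ring of the first.

\begin{lemma}\label{semicont}
Let $s_1,\ldots,s_k$ be nonzero homogeneous $\mu$-eigenvectors in the first ring, with initial forms $s_i'$ in the second, and let $a_i\in\QQ_{>0}$. If $(\Lambda'_z,\sum a_iD_z(s'_i))$ is log canonical for general $z$, then so is $(\Lambda_z,\sum a_iD_z(s_i))$.
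\end{lemma}
\begin{proof}
Represent each $s_i$ by a polynomial eigenvector whose initial form represents $s_i'$. Multiply each variable of weight $w$ by $\tau^w$, and divide the equations and the $s_i$ by the lowest power of $\tau$ that occurs. This produces a family of projective spaces with divisors over an open subset of the space of $(\tau,z)$ that meets $\tau=0$. The fibers over $\tau=0$ are the pairs in the hypothesis. The fibers over $\tau\neq0$ are isomorphic to the pairs in the conclusion, with $z$ rescaled. Log canonicity is open in such a family (see \cite{DK}).
\end{proof}

We will apply several such steps in succession, starting from $\CC[Y]$. The successive weights, ordered lexicographically, give a $\mu$-invariant filtration of each $H^0(F,\ell H)$. As in \cite{AZ}, we use the fact that any two filtrations of a vector space have a common compatible basis. Applying it in each $\mu$-eigenspace, we get a basis $\BB$ of $R$, consisting of homogeneous $\mu$-eigenvectors, that is compatible with this filtration and with a given $G$-special valuation $v$. The iterated initial forms $s'$ of the elements $s\in\BB$ are linearly independent.

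For rational $t\in(0,1)$, put
\begin{equation*}
h(t)=\sum_{s\in\BB}t^{\deg s},\qquad T(t)=\sum_{s\in\BB}t^{\deg s}\deg s .
\end{equation*}
The Hilbert series $h$ has a pole of order $n+1$ at $t=1$, so
\begin{equation}\label{pole}
\frac{T(t)}{h(t)}\sim\frac{n+1}{1-t}\qquad(t\to1).
\end{equation}
With $a=2r/d$, we define on the final subspace $\Lambda_z'$ the divisor
\begin{equation*}
D'_{t,L}=\frac a{T(t)}\sum_{s\in\BB,\ \deg s\leq L}t^{\deg s}D_z(s').
\end{equation*}

\begin{criterion}\label{crit}
Suppose that there is $\delta>0$ such that $(\Lambda'_z,(1+\delta)D'_{t,L})$ is log canonical for all $t$ close to $1$, all $L$, and general $z$. Then $A(v)>rS(v)$.
\end{criterion}
\begin{proof}
We may take $\delta$ rational. By Lemma \ref{semicont}, the same hypothesis holds with the $s$ in place of the $s'$. Since the $s$ are $\SL_2$-invariant, we may fix $z_1,z_2,z_3$. The space $\Lambda_z$ is then a general fiber of $\YY\to B$. Consequently,
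\begin{equation*}
(1+\delta)\,\frac a{T(t)}\sum_{\deg s\leq L}t^{\deg s}\dv(s^d)
\end{equation*}
is a log canonical boundary on the preimage in $F^0$ of a dense open subset of $M_{0,N}$. By Proposition \ref{dominant}, this preimage contains the generic point of $Z$. Letting $L\to\infty$, we obtain
\begin{equation*}
A(v)\geq(1+\delta)\,r\,\frac{\sum_st^{\deg s}v(s)}{\sum_st^{\deg s}\cdot\frac12\deg s}.
\end{equation*}
The quotient tends to $S(v)$ as $t\to1$, and $A(v)>0$.
\end{proof}

\subsection{Removing vectors from the equations}\label{removing}
Let $|I|\geq d+2$, and let $J$ be the complement of $I$. For one $j\in J$ after another, give weight one to $x_j,y_j$ and weight zero to all other variables. This leads from $Y$ to $Y_I\times(\CC^2)^J$. All steps are $\SL_2$-equivariant, so the $s'$ form a basis of
\begin{equation*}
R^I=\CC[Y_I\times(\CC^2)^J]^{\SL_2}.
\end{equation*}
Each $s'$ is homogeneous in $v_j$ for $j\in J$, of some degree $\deg_js'$. The sum $T_j(t)=\sum_st^{\deg s}\deg_js'$ depends only on the multigraded ring $R^I$.

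To estimate it, let $P(u)=(1-|u|^2)/|1-u|^2$ for $|u|<1$, so that $\operatorname{Re}\frac u{1-u}=\frac12(P(u)-1)$. For $|q|=1$ and $0\leq i\leq d$, put $u_i=(tq)^{d-i}(t\bar q)^i$. Then $|1-u_i|\leq d\,|1-tq|$ and $1-t^{2d}\geq d\,t^{2d}(1-t^2)$. Hence
\begin{equation}\label{poisson}
d\,P(u_i)\geq t^{2d}P(tq),\qquad P(tq)\leq\frac2{1-t}.
\end{equation}

\begin{lemma}\label{share}
For $j\in J$ and $t\to1$, we have
\begin{equation*}
\frac2{2N-d-1}-o(1)\leq\frac{T_j(t)}{T(t)}\leq\frac2{n+1}+o(1).
\end{equation*}
\end{lemma}
\begin{proof}
The Koszul complex gives
\begin{equation}\label{molien}
h(t)=\int_{\SU(2)}\frac{\prod_{i=0}^d(1-u_i)}{|1-tq|^{2N}},
\end{equation}
where $q,\bar q$ are the eigenvalues and the Haar measure has mass one. The integrand is positive, as $u_{d-i}=\bar u_i$. Let $\langle\,\cdot\,\rangle$ denote the average with respect to it. The multigraded Hilbert series of $R^I$ is the same integral with a separate variable $t_j$ for each $j\in J$. Differentiation yields $T_j/h=\langle P(tq)\rangle-1$ and
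\begin{align*}
\frac Th&=N\big(\langle P(tq)\rangle-1\big)-\frac d2\sum_{i=0}^d\big(\langle P(u_i)\rangle-1\big)\\
&\leq\Big(N-\frac{d+1}2\,t^{2d}\Big)\langle P(tq)\rangle+O(1).
\end{align*}
Both inequalities now follow from \eqref{pole} and \eqref{poisson}.
\end{proof}

The multiplicity of $\{c_j=0\}$ in $D_z(s')$ is $\deg_js'$. By \eqref{numbers}, its coefficient in $D'_{t,L}$ is thus at most
\begin{equation}\label{free}
\frac{2a}{n+1}+o(1),\qquad\text{where}\quad\frac{2a}{n+1}<\frac2d<1.
\end{equation}
Here and below, $o(1)$ refers to $t\to1$ and is uniform in $L$.

\section{The case of degree at least five}\label{five}
The following proposition covers every $N$ when $d\geq5$. It also covers $N\leq69$ when $d=4$, and $N\leq17$ when $d=3$.

\begin{proposition}\label{edge}
If $r(5-d)<d(d^2-1)$, then $A(v)>rS(v)$ for every $G$-special $v$.
\end{proposition}
\begin{proof}
We use the degeneration of Subsection \ref{removing} with $|I|=d+3$. The equations leave a two-dimensional space of solutions $(c_i)_{i\in I}$. Let $c',c''$ be coordinates on it. Together with the $c_j$, $j\in J$, they are homogeneous coordinates on $\Lambda'_z$. Each $(s')^d$ restricts to a monomial in the $c_j$ times a binary form in $c',c''$. Therefore
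\begin{equation*}
D'_{t,L}=\sum_{j\in J}b_j\{c_j=0\}+\sum_\nu m_\nu\Pi_\nu,
\end{equation*}
where the $\Pi_\nu$ are distinct hyperplanes containing $\{c'=c''=0\}$. Such a divisor is log canonical if all coefficients are at most one and $\sum m_\nu\leq2$. By Criterion \ref{crit}, it is enough to prove these inequalities with a fixed margin. For the $b_j$, this is \eqref{free}.

Next, since $|J|=N-d-3$, Lemma \ref{share} gives
\begin{equation*}
\sum_\nu m_\nu\leq a\Big(1-\sum_{j\in J}\frac{T_j}T\Big)\leq\frac{a(d+5)}{2N-d-1}+o(1)=\frac{2r(d+5)}{d(2r+d^2-1)}+o(1).
\end{equation*}
The last fraction is less than two exactly when $r(5-d)<d(d^2-1)$.

It remains to bound a single $m_\nu$. Suppose first that $\Pi_\nu=\{c_i=0\}$ with $i\in I$. Its multiplicity in $D_z(s')$ is the weight of $s'$ in the further degeneration from $I$ to $I\setminus\{i\}$, which is available because $|I|-1=d+2$. In each degree, the sum of these weights over a basis is largest for a compatible basis. So Lemma \ref{share} for $I\setminus\{i\}$ shows that $m_\nu$ also satisfies the bound \eqref{free}.

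Now suppose that $\Pi_\nu$ is not a coordinate hyperplane. Put
\begin{equation*}
Y'=Y_I\times(\CC^2)^J,\qquad U=Y_I^*\times(\CC^2\setminus\{0\})^J.
\end{equation*}
By Lemma \ref{cone}, $Y'$ is normal and $Y'\setminus U$ has codimension at least two. As $z$ is general, $\Pi_\nu$ comes from a prime divisor $\bar Q$ of $U/\mu$ that dominates the space of $z$ and is a component of the divisor of some $(s')^d$. Let $Q\subset Y'$ be the closure of its preimage. It is a reduced divisor invariant under $\mu\times\GL_2$. The multiplicity of $\Pi_\nu$ in $D_z(s')$ is $d\ord_Q(s')$, where $\ord_Q$ is the common order along the components of $Q$.

The smooth variety $U/\mu$ is open in a vector bundle over an open subset of $(\PP^1)^N$. Its Picard group is therefore generated by the tautological bundles $L_i$, and each $L_i^{\otimes d}$ is trivialized by $v_i^d$. Thus $d\bar Q$ is principal, and $dQ=\dv(\varphi)$ for a $\mu$-invariant $\varphi\in\CC[Y']$. The units of $\CC[Y']$ are constant, so $\varphi$ is a homogeneous element of $R^I$. On $\Lambda'_z$ it is a nonzero form of degree $(\deg\varphi)/d$ vanishing to order $d$ along $\Pi_\nu$. Hence $\deg\varphi\geq d^2$.

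The $s'$ with $\ord_Q(s')\geq kd$ are linearly independent elements of $\varphi^kR^I$. It follows that
\begin{equation*}
\sum_{s}t^{\deg s}\ord_Q(s')\leq d\,h(t)\sum_{k\geq0}t^{k\deg\varphi}\leq\frac{d\,h(t)}{1-t^{d^2}}.
\end{equation*}
By \eqref{pole}, we conclude that, uniformly in $Q$,
\begin{equation*}
m_\nu\leq\frac{a\,d^2\,h(t)}{(1-t^{d^2})\,T(t)}=\frac a{n+1}+o(1).
\end{equation*}
Since $a/(n+1)<1/d$, the proof is complete.
\end{proof}

\section{Degrees three and four}\label{low}
In low degree, the binary form of Section \ref{five} can be too large. We now distribute the equations over separate pairs of vectors instead. This breaks the $\SL_2$-symmetry, and the resulting error has to be estimated.

\begin{proposition}\label{toric}
Let $d=4$ and $N\geq70$, or $d=3$ and $N\geq150$. Then $A(v)>rS(v)$ for every $G$-special $v$.
\end{proposition}

The proof is given in the next two subsections.

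\subsection{Degeneration to binomials}
Partition the indices as
\begin{equation*}
\{1,\ldots,N\}=I_0\sqcup\ldots\sqcup I_d\sqcup J_0\sqcup J_1\sqcup J_2,
\end{equation*}
with $|I_g|=2$, $|J_0|\leq1$, and $|J_1|=|J_2|=k$. Let $I=\bigcup_gI_g$, let $J=J_0\cup J_1\cup J_2$, and put $e=N-2k\leq2d+3$. We perform the following steps in order.
\begin{enumerate}
\item Remove the vectors $v_j$, $j\in J$, from the equations as in Subsection \ref{removing}.
\item Give weight one to the $y_j$, $j\in J_1$. Then give weight one to the $x_j$, $j\in J_2$.
\item For $i\in I_g$, give weight $g^2$ to $x_i$ and weight $(d-g)^2$ to $y_i$.
\item For one $g$ after another, give weight one to the $x_i,y_i$, $i\in I_g$.
\end{enumerate}
Variables that are not mentioned have weight zero. In step (3), the monomial $x_i^{d-j}y_i^j$ with $i\in I_g$ has weight $d(g-j)^2+dj(d-j)$. So the initial form of $f_j^I$ is $f_j^{I_j}$, and we arrive at a system of kind (b). Steps (2) and (4) leave the equations unchanged.

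Homogeneous coordinates on the final $\Lambda'_z$ are given by the $c_j$, $j\in J$, and one $c_i$ from each pair $I_g$. Each $s'$ is homogeneous in every $v_j$, $j\in J$, and in every pair. Hence $D'_{t,L}$ is supported on the coordinate hyperplanes. The coefficients belonging to $J$ satisfy \eqref{free}. The coefficient belonging to $I_g$ is at most
\begin{equation*}
\beta_g=\frac a{T(t)}\sum_{s\in\BB}t^{\deg s}\deg_{I_g}s',
\end{equation*}
where $\deg_{I_g}$ is the total degree in the two vectors indexed by $I_g$. By Criterion \ref{crit}, it suffices to show that $\limsup_{t\to1}\beta_g<1$.

Let $C=\CC[Y_I\times(\CC^2)^{J_0}]$. Its graded character is
\begin{equation*}
\chi(q)=\frac{\prod_{i=0}^d(1-u_i)}{|1-tq|^{2e}}=\sum_{l\in\mathbb Z}\gamma(l)\,q^l .
\end{equation*}
Write $V_l=\Sym^l\CC^2$, and let $m(l)$ be the multiplicity of $V_l$ in $\CC[(\CC^2)^k]$, each copy being counted with the weight $t^{\deg}$. Let $M$ be the part of $\SL_2$-weight zero in $C\otimes P_1\otimes P_2$. Here $P_1$ is the span of the highest weight vectors in $\CC[(\CC^2)^{J_1}]$, $P_2$ is the span of the lowest weight vectors in $\CC[(\CC^2)^{J_2}]$, and the $x_j$ have $\SL_2$-weight one.

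The tensor product of a highest and a lowest weight vector generates $V_{l_1}\otimes V_{l_2}$. Therefore, a nonzero invariant in $C\otimes V_{l_1}\otimes V_{l_2}$ has a nonzero component along this extreme vector. It follows that the initial forms after step (2) lie in $M$. The Hilbert series of $M$ is
\begin{equation*}
h_M(t)=\sum_{l_1,l_2\geq0}m(l_1)m(l_2)\gamma(l_1-l_2)=\int_{|q|=1}\Big|\sum_lm(l)q^l\Big|^2\chi(q),
\end{equation*}
where the circle has mass one. By the Clebsch-Gordan formula,
\begin{equation}\label{excess}
h_M(t)-h(t)=\sum_{l_1,l_2\geq0}m(l_1)m(l_2)\gamma(l_1+l_2+2).
\end{equation}

The final initial forms $s'$ are linearly independent elements of the space $M'$ obtained from $M$ by replacing $C$ with its binomial degeneration. We may thus bound $\sum t^{\deg s}\deg_{I_g}s'$ by the corresponding sum over a multihomogeneous basis of $M'$. That sum is given by the integral for $h_M$, with the positive integrand multiplied by
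\begin{equation*}
2\big(P(tq)-1\big)-\frac d2\big(P(u_g)-1\big).
\end{equation*}
By \eqref{poisson}, this factor is at most $(3+o(1))/(1-t)$. Using \eqref{pole} and \eqref{numbers}, we obtain
\begin{equation}\label{beta}
\limsup_{t\to1}\beta_g\leq(1+\varepsilon)\,\frac3d\cdot\frac{2r}{2r+d^2-4},
\qquad\text{where}\quad\varepsilon=\limsup_{t\to1}\frac{h_M-h}h.
\end{equation}

\subsection{The error term}
Substituting $q=\exp(\sqrt{-1}(1-t)x)$ in the Weyl integration formula gives, for $p\geq2$,
\begin{equation*}
\int_{\SU(2)}|1-tq|^{-2p}\sim\kappa_p(1-t)^{3-2p},\qquad
\kappa_p=\frac1\pi\int_{\mathbb R}\frac{x^2\,dx}{(1+x^2)^p}=\frac{\Gamma(p-\frac32)}{2\sqrt\pi\,\Gamma(p)}.
\end{equation*}
In particular, $m(0)\sim\kappa_k(1-t)^{3-2k}$. The numerator in \eqref{molien} is at least $(1-t^d)^{d+1}=\chi(1)(1-t)^{2e}$, so
\begin{equation}\label{lower}
h(t)\geq(\kappa_N+o(1))\,\chi(1)\,(1-t)^{3-4k}.
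\end{equation}
The character of $V_l$ is bounded by $l+1$, whence $m(l)\leq(l+1)m(0)$. Moreover, the sum of $(l_1+1)(l_2+1)$ over $l_1+l_2+2=l$ is at most $l^3/6$. As $\gamma$ is even, \eqref{excess} yields
\begin{equation}\label{upper}
h_M(t)-h(t)\leq\frac{m(0)^2}{12}\sum_{l\in\mathbb Z}\gamma(l)|l|^3.
\end{equation}

Regard $u=(1-t)l$ as a symmetric random variable with probabilities $\gamma(l)/\chi(1)$. Its cumulants are found by differentiating $\log\chi$. As $t\to1$, the second and the fourth tend to
\begin{equation*}
2e-\sum_{i=0}^d\Big(1-\frac{2i}d\Big)^2\leq2(e-1)
\quad\text{and}\quad
12e-6\sum_{i=0}^d\Big(1-\frac{2i}d\Big)^4\leq12(e-1).
\end{equation*}
In the limit, the second moment of $u$ is thus at most $2(e-1)$, and the fourth moment is at most $12e(e-1)$. By the Cauchy-Schwarz inequality, the mean of $|u|^3$ is at most $(e-1)\sqrt{24e}+o(1)$.

Log-convexity of the Gamma function gives $(p-2)^{3/2}\leq\Gamma(p)/\Gamma(p-\frac32)\leq p^{3/2}$. Since $k-2=\frac12(N-e-4)$, the estimates \eqref{lower} and \eqref{upper} combine to
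\begin{equation*}
\varepsilon\leq\frac{\kappa_k^2}{12\,\kappa_N}\,(e-1)\sqrt{24e}
\leq\frac{(e-1)\sqrt{24e}}{3\sqrt\pi}\cdot\frac{N^{3/2}}{(N-e-4)^3}.
\end{equation*}

For $d=4$, we have $e\leq11$ and $\varepsilon\leq31N^{3/2}/(N-15)^3$. This bound decreases with $N$ and is less than $\frac13$ at $N=70$. So the right-hand side of \eqref{beta} is less than one.

For $d=3$, the right-hand side of \eqref{beta} is less than one exactly when $r\varepsilon<\frac52$. We have $e\leq9$ and $r=N-6$, so
\begin{equation*}
r\varepsilon\leq\frac{23N^{3/2}(N-6)}{(N-13)^3}.
\end{equation*}
This bound decreases with $N$ and is less than $2.4$ at $N=150$. Proposition \ref{toric} is proved. \qed

\subsection{Proof of Theorem \ref{main}}
Propositions \ref{edge} and \ref{toric} together cover all pairs $(d,N)$ in the statement. By Proposition \ref{klt} and Theorem \ref{valuative}, $F$ is a K-polystable $\QQ$-Fano variety with finite automorphism group. It is therefore K-stable, and uniformly K-stable by \cite{LXZ}.

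Since $F$ has the expected dimension, the schemes $F(X)$ form a flat family of local complete intersections over a neighborhood of the Fermat hypersurface. The klt condition is open in this family, and so is uniform K-stability by \cite{BL}. Hence $F(X)$ is K-stable for general $X$. It is also smooth, so it carries a K\"ahler-Einstein metric by \cite{CDS,Tia15}. \qed

\section{Comments on the remaining cases}\label{comments}

\subsection{Cubics with $18\leq N\leq149$}
Everything in Sections \ref{basic}--\ref{degenerations} holds in this range, and only the final numerical inequalities are missing. In Section \ref{five}, our bound for the degree of the binary form is $\frac{8r}{3(r+4)}$, which reaches two at $r=12$. In Section \ref{low}, the margin is of order $N^{-1}$ and the error is of order $N^{-3/2}$, so the argument takes effect only for large $N$. By \eqref{beta}, any value of $N$ for which one can verify $r\varepsilon<\frac52$ can be added to Theorem \ref{main}.

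\subsection{Special hypersurfaces}
The passage from the Fermat hypersurface to a general one uses openness, and it does not identify the open set. We do not know whether $F(X)$ is K-stable whenever $X$ is smooth and $F(X)$ is smooth of dimension $n$.

\end{document}
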